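\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The Lefschetz theorem for crystalline representations]{A direct proof of the Lefschetz theorem for crystalline representations}
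\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishnamoorthy, Yang and Zuo proved that a $p$-adic local system is crystalline if its restriction to a smooth ample divisor is, assuming small rank and residual irreducibility. We give a short proof that needs neither assumption. The main technique is to use Frobenius to spread a lattice from the divisor to its infinitesimal neighborhoods. The argument also proves their logarithmic theorem, under the same foundational hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Simpson \cite[Corollary 4.3]{Sim92}, one can test on a smooth ample divisor whether a local system on a smooth complex projective variety of dimension at least $2$ underlies a polarized variation of Hodge structure. Krishnamoorthy--Yang--Zuo \cite{KYZ} asked the corresponding $p$-adic question. As in their article, a representation is called \emph{crystalline} if, after a Tate twist, it comes from a Fontaine--Faltings module with weights in $[0,p-2]$.

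\begin{setup}\label{setup:proj}
Let $k$ be a finite field of odd characteristic $p$, and put $W=W(k)$ and $K=W[1/p]$. Fix a smooth projective $W$-scheme $X$ of relative dimension $d\geq2$ with $X_K$ geometrically connected, and a relatively ample divisor $D\subset X$ that is smooth over $W$.
\end{setup}

\begin{question}[{\cite[Question 1.3]{KYZ}}]\label{question}
Let $\rho_X\colon\pi_1(X_K)\to\mathrm{GL}_N(\bZ_{p^f})$ be a continuous representation whose restriction $\rho_D$ to $\pi_1(D_K)$ is crystalline. Must $\rho_X$ be crystalline?
\end{question}

They give a positive answer when $N^2<p-\dim X$ and $\rho_D$ is geometrically absolutely residually irreducible \cite[Theorem 1.4]{KYZ}. Our argument uses neither condition.

\begin{theorem}\label{thm:proj}
The answer to Question~\ref{question} is always yes.
\end{theorem}

Adding a boundary does not change the proof, so we work in the following generality.

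\begin{setup}\label{setup:log}
In Setup~\ref{setup:proj}, let $S\subset X$ be a relative strict normal crossings divisor, possibly empty, that is transverse to $D$. Put $X^\circ=X-S$ and $D^\circ=D-S$.
\end{setup}

Representations are related to modules by two foundational statements.
\begin{enumerate}
\item[(F1)] Faltings' construction gives a contravariant, fully faithful functor $\bD$ from Fontaine--Faltings modules on a smooth projective pair $(Y,Z)$ over $W$ to $\bZ_p$-local systems on $(Y-Z)_K$. It commutes with pullback.
\item[(F2)] If $\rho_D=\bD(M_D)$, then $M_D[1/p]\cong D_{\dR}(\rho_D)^\vee$ as filtered logarithmic de Rham bundles on $D_K$. Here $D_\dR$ is the functor recalled in Theorem~\ref{thm:RH}.
\end{enumerate}
Without boundary both are theorems: see \cite[Theorem 2.6*]{Fal89} for (F1), and \cite[\S V]{Fal89} with \cite[Corollary 2.25, Proposition 3.21]{TT19} for (F2). With boundary they are Conjectures B.7 and B.10 of \cite{KYZ}, and the logarithmic theorem of that article assumes both. The logarithmic functor $\bD$ has since been constructed in \cite{LYZ25}.

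\begin{theorem}\label{thm:main}
In Setup~\ref{setup:log}, let $\rho_X\colon\pi_1(X_K^\circ)\to\mathrm{GL}_N(\bZ_{p^f})$ be a continuous representation whose restriction $\rho_D$ to $\pi_1(D_K^\circ)$ is logarithmic crystalline. If $S\neq\emptyset$, assume {\rm(F1)}, and {\rm(F2)} for $\rho_D$. Then $\rho_X$ is logarithmic crystalline.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:proj} is the case $S=\emptyset$. Theorem~\ref{thm:main} contains \cite[Theorem 1.8]{KYZ}, which also requires the rank bound, the irreducibility, and the ampleness of $\cO_X(D-S)$. The introduction of \cite{KYZ} states, without an example, that the last condition is indispensable. It is needed there in order to apply Arapura's vanishing theorem, which we do not use.
\end{remark}

We deduce Theorem~\ref{thm:main} from a statement about coherent sheaves.

\begin{theorem}\label{thm:modules}
In Setup~\ref{setup:log}, let $M_D$ be a Fontaine--Faltings module on $(D,D\cap S)$. Let $V$ be a filtered de Rham bundle on $(X_K,S_K)$, with an identification $V|_{D_K}=M_D[1/p]$ of filtered de Rham bundles. Then there is a Fontaine--Faltings module $M$ on $(X,S)$ with $M[1/p]=V$ and $M|_D=M_D$.
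\end{theorem}

The proof in \cite{KYZ} first chooses a semistable integral model of the Higgs bundle $\Gr V$. It must then show that this model is locally free, has the right restriction to $D$, is graded, and is periodic modulo every power of $p$. This takes Langer's theorems on semistable reduction, boundedness and local freeness, Arapura's vanishing theorem, and the deformation theory of Higgs--de Rham flows. We need none of these, because we build the model outward from $D$, where Frobenius dictates it.

\begin{enumerate}
\item[\textbf{Step 1}] Frobenius pullback turns a lattice in $V|_{nD}$ into a lattice in $V|_{pnD}$. To repeat this, the filtration on the new lattice must be locally split. If it were not, the Higgs bundle of $M_D/p$ would have a nonzero map to a negative twist of itself. This is impossible (Sections~\ref{sec:vanishing} and~\ref{sec:formal}).
\item[\textbf{Step 2}] By Serre vanishing, the resulting lattices come from a reflexive model $M$ of $V$ on $X$ (Section~\ref{sec:alg}).
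\item[\textbf{Step 3}] This $M$ is a Fontaine--Faltings module away from finitely many closed points. A count of lengths shows that there are no exceptional points (Sections~\ref{sec:purity} and~\ref{sec:proof}).
\end{enumerate}

The reduction to Theorem~\ref{thm:modules} in Section~\ref{sec:dR} follows \cite{KYZ}. Passing through the formal neighborhood of $D$ is Grothendieck's method \cite{SGA2}, which Krishnamoorthy--P\'al \cite[\S8]{KP} applied to abelian schemes in characteristic $p$. Frobenius is used to pass from an ample divisor to its thickenings in characteristic $p$ by Bhatt--de Jong \cite{BdJ14} and Litt \cite{Lit18}. Other borrowed ideas are credited where they appear.

We also mention two later criteria for crystallinity, neither of which is used here. Guo--Yang \cite{GY24} test it at sufficiently many classical points. Diao--Yao \cite{DY25} prove rigidity theorems which imply that the $\rho_X$ of Question~\ref{question} is \emph{potentially} crystalline at each closed point.

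\section{Notation}

We keep Setup~\ref{setup:log} throughout.
\begin{itemize}
\item $X_k$ and $D_k$ are the special fibers, and $\Delta=S+D$.
\item $I$ is the ideal of $D$, and $nD$ is the $W$-flat subscheme defined by $I^n$.
\item $G(m)=G\otimes\cO_X(mD)$ for a sheaf $G$.
\item $V_n=V/I^nV$ for a vector bundle $V$ on $X_K$. A \emph{lattice} in $V_n$ is a vector bundle $L\subset V_n$ on $nD$ with $L[1/p]=V_n$. For $m\le n$, its image in $V_m$ is the lattice $L/I^mL$.
\end{itemize}
By Grothendieck's existence theorem we identify coherent sheaves on $X$ with coherent sheaves on its $p$-adic completion. Coherent sheaves on $X_K$ are obtained by inverting $p$. Since $d\geq2$, Serre duality and Serre vanishing give, for every vector bundle $G$ on $X_K$,
\begin{equation}\label{eq:ESZ}
H^0(X_K,G(-n))=H^1(X_K,G(-n))=0\qquad(n\gg0).
\end{equation}
Likewise $H^0(D_k,G(-n))=0$ for $n\gg0$ if $G$ is a vector bundle on $D_k$.

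\section{The theory of Fontaine--Faltings modules}\label{sec:FF}

We recall the definitions of \cite[\S II]{Fal89} and \cite[\S2.1]{LYZ25} in the $p$-torsion-free case. Let $(Y,Z)$ be a smooth projective $W$-scheme with a relative strict normal crossings divisor.

A \emph{chart} is an affine open $\mathrm{Spf}\,A$ of the $p$-adic completion of $Y$, with \'etale coordinates $T_j$ such that $Z=\{\prod_jT_j=0\}$. Some $T_j$ may be units. A \emph{Frobenius lift} is a lift $\Phi\colon A\to A$ of the absolute Frobenius with $\Phi(T_j)\in T_j^p(1+pA)$. Such lifts exist and are flat. For a logarithmic connection we write $\nabla_j=\nabla(T_j\,\partial/\partial T_j)$.

Let $L$ be a coherent sheaf with an integrable logarithmic connection. Two Frobenius lifts are compared by the Taylor isomorphism
\begin{equation}\label{eq:taylor}
\epsilon\colon\Psi^*L\xrightarrow{\ \sim\ }\Phi^*L,\qquad
\Psi^*v\longmapsto\sum_{\nu}\frac{z^\nu}{\nu!}\,\Phi^*(\nabla^\nu v),\qquad
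z_j=\log\frac{\Psi(T_j)}{\Phi(T_j)}\in pA,
\end{equation}
where $\nu$ runs over multi-indices. The series converges because $p>2$. It is the evaluation of the divided power stratification of $\nabla$, so it is horizontal, independent of the coordinates, and satisfies the cocycle condition; see \cite[\S6]{Kat89} and \cite[\S3]{EG23}. Thus the $\Phi^*L$ glue to a sheaf with connection $F^*L$, functorially in $L$.

A \emph{filtered de Rham sheaf} is a $p$-torsion-free $L$ as above, with a filtration by coherent subsheaves $L=\Fil^0\supset\dots\supset\Fil^{p-1}=0$ such that $\Gr L$ is $p$-torsion-free and $\nabla_j\Fil^i\subset\Fil^{i-1}$. We put $\Fil^i=L$ for $i<0$. We say \emph{bundle}, over $W$ or over $K$, when $\Gr L$ is locally free. Set
\[
\wt L=\sum_{i\geq0}p^{-i}\Fil^iL\subset L[1/p].
\]
There is an exact sequence
\begin{equation}\label{eq:tilde}
0\longrightarrow\bigoplus_{i\geq1}\Fil^iL\xrightarrow{\ \iota-p\ }\bigoplus_{i\geq0}\Fil^iL\longrightarrow\wt L\longrightarrow0,
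\end{equation}
where $\iota$ is the sum of the inclusions $\Fil^i\subset\Fil^{i-1}$ and the last map is $(x_i)\mapsto\sum p^{-i}x_i$. Indeed, if $\sum p^{-i}x_i=0$, then the first nonzero $x_i$ lies in $\Fil^{i+1}$ and can be removed using $\iota-p$.

It follows that $\wt L/p$ is $E:=\Gr L/p$. The operators $p\nabla_j$ preserve $\wt L$, and they induce on $E$ the components $\theta_j$ of the Higgs field $\theta=\Gr\nabla$.

\begin{lemma}\label{lem:C}
The submodules $\Phi^*\wt L$ glue to a subsheaf $C(L)\subset F^*L[1/p]$ stable under the connection. The connection and the gluing maps of $C(L)/p$ are given on the $\Phi^*E$ by
\[
\Phi^*e\mapsto\sum_j\Phi^*(\theta_je)\otimes\frac{\mathrm d\log\Phi(T_j)}{p},
\qquad
\Psi^*e\mapsto\sum_{|\nu|<p}\frac{(z/p)^\nu}{\nu!}\,\Phi^*(\theta^\nu e).
\]
\end{lemma}

\begin{proof}
The assertions about the connection hold because $p$ divides $\mathrm d\log\Phi(T_j)$. Now take $v\in\wt L$ in \eqref{eq:taylor}. A term with $|\nu|<p$ equals $\frac{(z/p)^\nu}{\nu!}\Phi^*((p\nabla)^\nu v)$, which lies in $\Phi^*\wt L$. If $|\nu|\geq p$, then $v_p(\nu!)\leq(|\nu|-1)/(p-1)$ gives $z^\nu/\nu!\in p^{p-1}A$. As $p^{p-2}v\in L$, such a term lies in $p\,\Phi^*\wt L$.
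\end{proof}

These are the formulas of \cite{LSZ15} for the inverse Cartier transform.

\begin{definition}
A \emph{Fontaine--Faltings module} on $(Y,Z)$ is a filtered de Rham bundle $M$ with a horizontal isomorphism $\varphi\colon C(M)\to M$.
\end{definition}

\begin{remark}\label{rem:nopole}
We will use the pair $(X,\Delta)$, since its Frobenius lifts satisfy $\Phi(I)A=I^p$ and its operators $\nabla_j$ act on each $L/I^nL$. For a connection with no pole along $D$, the Taylor isomorphisms for $(X,\Delta)$ and $(X,S)$ agree, by the formal identity $\sum_m z^m(T\partial)^m/m!=\sum_m(e^z-1)^mT^m\partial^m/m!$. So a Fontaine--Faltings module on $(X,\Delta)$ with no pole along $D$ is a Fontaine--Faltings module on $(X,S)$.
\end{remark}

\section{de Rham local systems and the reduction to Theorem~\ref{thm:modules}}\label{sec:dR}

Apart from (F1) and (F2), the following is our only input from $p$-adic Hodge theory.

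\begin{theorem}[{\cite[Theorem 3.9]{LZ17}, \cite[Theorem 1.7]{DLLZ}}]\label{thm:RH}
Let $Y$ be a smooth, projective, geometrically connected $K$-variety with a strict normal crossings divisor $Z$. Let $\bL$ be a $\bZ_p$-local system on $Y-Z$ that is de Rham at one closed point. Then $\bL$ is de Rham, and the associated filtered connection on $(Y-Z)^{\rm an}$ commutes with pullback. This connection extends uniquely to a vector bundle $D_\dR(\bL)$ on $Y$ with a logarithmic connection whose residues have eigenvalues in $\mathbb Q\cap[0,1)$. The filtration extends to a Griffiths transverse filtration by subbundles.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:modules}]
Regard $\rho_X$ as a $\bZ_p$-representation, and twist it so that $\rho_D=\bD(M_D)$. Choose a point of $D^\circ$ with values in a finite unramified extension of $W$. The stalk of $\rho_X$ at its generic point is crystalline, hence de Rham. So Theorem~\ref{thm:RH} provides $V=D_\dR(\rho_X)^\vee$.

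Since $D$ is transverse to $S$, restriction to $D_K$ preserves the eigenvalues of the residues. A filtration by subbundles is determined on $D_K^\circ$. Therefore
\[
V|_{D_K}=D_\dR(\rho_D)^\vee\cong M_D[1/p],
\]
by the uniqueness in Theorem~\ref{thm:RH} and by (F2).\footnote{It would suffice to have (F2) over $D_K^\circ$. Frobenius pullback multiplies the absolute values of the eigenvalues of the residues by $|p|$, so $M_D[1/p]$ has nilpotent residues, and the same uniqueness applies.} In particular the filtration of $V$ has its jumps in $[0,p-2]$.

Let $M$ be given by Theorem~\ref{thm:modules}. By (F1), $\bD(M)$ and $\rho_X$ have isomorphic restrictions to $\pi_1(D_K^\circ)$. This group surjects onto $\pi_1(X_K^\circ)$ \cite[Theorem 1.1(a)]{EK16}, so $\bD(M)\cong\rho_X$. By full faithfulness, the action of $\bZ_{p^f}$ comes from an action on $M$.
\end{proof}

\section{A vanishing lemma, after Deligne--Illusie--Raynaud}\label{sec:vanishing}

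From now on $M_D$ and $V$ are as in Theorem~\ref{thm:modules}. Let $(E,\theta)$ be the Higgs bundle $\Gr M_D/p$ on $D_k$. The next lemma is a weak form of the semistability of $(E,\theta)$, for which see \cite{OV07,LSZ19}. We prove it directly by Raynaud's iteration \cite{DI87}, which Arapura \cite{Ar19} adapted to Higgs bundles.

\begin{lemma}\label{lem:vanishing}
For $n\geq1$, every linear map $\gamma\colon E\to E(-n)$ commuting with $\theta$ is zero.
\end{lemma}

\begin{proof}
Suppose $\gamma\neq0$. Its local Frobenius pullbacks commute with the connection and the gluing maps in Lemma~\ref{lem:C}. Through $\varphi$ they give a nonzero horizontal map
\[
g\colon M_D/p\longrightarrow(M_D/p)(-pn),
\]
where $\cO_{D_k}(-pn)$ has its canonical connection as a Frobenius pullback. Let $r$ be the largest integer such that $g(\Fil^i)\subset\Fil^{i+r}(-pn)$ for all $i$. Then $g$ induces a nonzero map $E\to E(-pn)$ of degree $r$ commuting with $\theta$. Iterating, we find $H^0(D_k,\mathcal{E}nd(E)(-p^mn))\neq0$ for every $m$, which is false for large $m$.
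\end{proof}

\section{Lattices on the infinitesimal neighborhoods of $D$}\label{sec:formal}

In this section $F^*$ and $C$ are taken on $(X,\Delta)$. We use charts in which $t=T_1$ is an equation of $D$. We first extend the Frobenius structure with $p$ inverted.

\begin{lemma}\label{lem:frob}
The sheaves $F^*V_n$ are defined, and there are horizontal isomorphisms $\varphi\colon F^*V_n\to V_{pn}$, compatible as $n$ varies, that reduce modulo $I$ to the Frobenius structure of $M_D[1/p]$.
\end{lemma}

\begin{proof}
On a chart put $R=A/t$ and $R_K=R[1/p]$. The coordinates identify $A/t^n$ with $R[t]/t^n$, so $\widehat V=\varprojlim V_n$ is a finite projective $R_K[[t]]$-module. Its connection has no pole along $t=0$. In characteristic zero, any such module is $P[[t]]$, where $P$ is the kernel of $\nabla(\partial/\partial t)$, and $P$ maps isomorphically onto the restriction to $t=0$. Hence horizontal maps between such modules correspond bijectively to horizontal maps between their restrictions.

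In particular $V_n$ contains the $\nabla$-stable lattice $M_D[t]/t^n$ on the chart. So \eqref{eq:taylor} converges on $V_n$, and $F^*V_n$ is defined.

The pullback $\Phi^*\widehat V$ also has no pole along $t=0$. Thus the Frobenius structure of $M_D[1/p]$ extends uniquely to a horizontal isomorphism $\varphi_\Phi\colon\Phi^*\widehat V\to\widehat V$. As $\nabla_1$ vanishes modulo $t$, the map $\epsilon$ reduces to the Taylor isomorphism on $D$. Uniqueness then gives $\varphi_\Psi=\varphi_\Phi\circ\epsilon$. Since $\Phi^*V_n=\Phi^*\widehat V/t^{pn}$, the $\varphi_\Phi$ glue to the required maps.
\end{proof}

We filter a lattice $L\subset V_n$ by $\Fil^iL=L\cap\Fil^iV_n$. Call $L$ \emph{good} if it is stable under the $\nabla_j$ and $\Gr L$ is locally free on $nD$. In that case each $L/I^mL$ is good and carries the quotient filtration. Moreover $\wt L$ is locally free on $nD$, so $\varphi(C(L))$ is a $\nabla$-stable lattice in $V_{pn}$.

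The next lemma is the key point of the proof.

\begin{lemma}\label{lem:good}
Let $n\geq1$, and let $L\subset V_{n+1}$ be a $\nabla$-stable lattice with $L/IL=M_D$. If $L/I^nL$ is good, then so is $L$.
\end{lemma}

\begin{proof}
We have $I^nL=M_D(-n)$. Put $H=\mathcal{H}om(M_D,M_D(-n))$, and let $\Fil^rH$ be the subbundle of maps sending each $\Fil^i$ into $\Fil^{i+r}(-n)$.

\emph{The obstruction.} A local section $x$ of $\Fil^i(L/I^nL)$ has a lift $x'\in\Fil^iV_{n+1}$ and a lift $x''\in L$. Their difference gives a well-defined element
\[
c_i(x)=x'-x''\in(M_D/\Fil^iM_D)(-n)\otimes_WK/W.
\]
Locally, choose a basis $(e_\alpha)$ of $L/I^nL$ and integers $w_\alpha$ such that $\Fil^i$ is spanned by the $e_\alpha$ with $w_\alpha\geq i$. Choose lifts $e'_\alpha\in\Fil^{w_\alpha}V_{n+1}$ and $e''_\alpha\in L$, and define $u\in H[1/p]$ by $u(e_\alpha\bmod I)=e'_\alpha-e''_\alpha$. Then $u$ induces every $c_i$, and this property determines $u$ modulo $H+\Fil^0H[1/p]$. So the local maps $u$ define a global section
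\[
c\in H^0\bigl(D,(H/\Fil^0H)\otimes_WK/W\bigr).
\]
If $c=0$, we can choose $e'_\alpha=e''_\alpha$. These form a basis of $L$ that splits the filtration, so $L$ is good.

\emph{Transversality.} For $j\geq2$, the sections $\nabla_jx'\in\Fil^{i-1}V_{n+1}$ and $\nabla_jx''\in L$ are lifts of $\nabla_jx$. Hence $\nabla_jc_i(x)=c_{i-1}(\nabla_jx)$. In terms of $u$, this says
\begin{equation}\label{eq:comm}
[\nabla_j,u]\in H+\Fil^{-1}H[1/p].
\end{equation}
Here $\cO_D(-n)$ is trivialized by $t^n$, which $\nabla_j$ kills.

\emph{Vanishing.} Suppose $c\neq0$, and put $\overline H=H/p$. Some $p^bc$ is nonzero and killed by $p$. We view it as a nonzero section $\bar c$ of $\overline H/\Fil^0$. By \eqref{eq:comm}, $[\nabla_j,\bar c]=0$ in $\overline H/\Fil^{-1}$. Let $r\leq-1$ be the largest integer with $\bar c\in\Fil^r\overline H/\Fil^0$. The image of $\bar c$ in $\Gr^r\overline H$ is a nonzero map $\gamma\colon E\to E(-n)$. The commutator $[\theta_j,\gamma]$ is the image of $[\nabla_j,\bar c]$ in $\Gr^{r-1}\overline H$, so it vanishes because $r-1<-1$. This contradicts Lemma~\ref{lem:vanishing}.
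\end{proof}

\begin{proposition}\label{prop:formal}
There are good lattices $M_n\subset V_n$, for $n\geq1$, such that
\[
M_1=M_D,\qquad M_{n+1}/I^nM_{n+1}=M_n,\qquad\varphi(C(M_n))=M_{pn}.
\]
\end{proposition}

\begin{proof}
Given compatible good lattices $M_1=M_D,\dots,M_n$, let $M_{n+1}$ be the image in $V_{n+1}$ of $\varphi(C(M_n))\subset V_{pn}$. It is a $\nabla$-stable lattice.

We check that its image in $V_n$ is $M_n$. For $n=1$, this holds because $M_D$ is a Fontaine--Faltings module. For $n\geq2$, the lattice $\varphi(C(M_n))$ maps onto $\varphi(C(M_{n-1}))$, whose image in $V_n$ is $M_n$ by definition. Lemma~\ref{lem:good} now shows that $M_{n+1}$ is good.

Finally, $\varphi(C(M_n))$ and $M_{pn}$ are both the image of $\varphi(C(M_{pn}))$ in $V_{pn}$.
\end{proof}

\section{Algebraization in the style of Grothendieck}\label{sec:alg}

When $d=2$, a formal vector bundle along $D$ need not be algebraizable. Ours is, because its generic fiber is. We produce global sections as in Kleiman's proof of the Nakai--Moishezon criterion \cite{Kle66}. Connections and filtrations play no role in this section.

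\begin{proposition}\label{prop:alg}
Let $M_n\subset V_n$ be lattices with $M_{n+1}/I^nM_{n+1}=M_n$. There is a reflexive coherent sheaf $M\subset V$ on $X$, locally free along $D$, with $M[1/p]=V$ and $M/I^nM=M_n$ for all $n$.
\end{proposition}

\begin{proof}
Choose $a\geq1$ so that \eqref{eq:ESZ} holds for $V(-a)$ and
\begin{equation}\label{eq:a}
H^0\bigl(D_k,(M_1/p)(-n)\bigr)=0\qquad\text{for all }n\geq a.
\end{equation}
For $m\geq0$ put $P_m=M_{m+a}(m)$. There are exact sequences
\[
0\longrightarrow P_{m-1}\longrightarrow P_m\longrightarrow M_1(m)\longrightarrow0.
\]
By Serre vanishing, the maps $H^1(P_{m-1})\to H^1(P_m)$ are surjective for $m\gg0$. These $W$-modules are finitely generated, so the maps are eventually bijective. Hence $H^0(P_m)\to H^0(M_1(m))$ is surjective for $m\gg0$. Fix such an $m$ for which $M_1(m)$ and $V(m)$ are also globally generated, and put $\Gamma=H^0(P_m)$. By the choice of $a$,
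\[
\Gamma\subset\Gamma[1/p]=H^0\bigl(X_K,V(m)/V(-a)\bigr)=H^0(X_K,V(m)).
\]

We claim that every $s\in\Gamma$, viewed as a section of $V(m)$, maps into $M_n(m)$ for all $n$. For $n\leq m+a$ this holds by definition. If it holds for some $n\geq m+a$, then the image of $s$ in $(V_{n+1}/M_{n+1})(m)$ is a section of the subsheaf $M_1(m-n)\otimes_WK/W$. This subsheaf has no nonzero sections, since its $p$-torsion has none by \eqref{eq:a}. The claim follows by induction.

Let $M(m)\subset V(m)$ be the $\cO_X$-submodule generated by $\Gamma$. Then $M$ is coherent and $M[1/p]=V$. By the claim and Nakayama's lemma, $M$ maps onto every $M_n$. For $x\in D_k$, let $\widehat\cO$ be the $I$-adic completion of $\cO_{X,x}$, a regular local ring. The map
\begin{equation}\label{eq:completion}
M_x\otimes\widehat\cO\longrightarrow\varprojlim M_{n,x}
\end{equation}
is a surjection from a torsion-free $\widehat\cO$-module onto a free module of the same rank, so it is an isomorphism. Thus $M$ is locally free along $D$ and $M/I^nM=M_n$. Replace $M$ by its double dual; this changes nothing on $X_K$ or near $D$.
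\end{proof}

\section{Purity, after Faltings}\label{sec:purity}

Faltings proves local freeness in \cite[Theorem 2.1]{Fal89} by observing that Frobenius pullback multiplies lengths. We apply this idea to local cohomology. Let $(B,\fm)$ be the localization of a chart of $X$ at a maximal ideal, with a Frobenius lift $\Phi$. The ring $B$ is regular of dimension $d+1\geq3$.

\begin{lemma}\label{lem:purity}
Let $L=\Fil^0\supset\dots\supset\Fil^{p-1}=0$ be finitely generated reflexive $B$-modules, locally free away from $\fm$, with $\Gr L$ $p$-torsion-free. Let $\varphi\colon\Phi^*\wt L\to L$ be injective with cokernel of finite length. Then $\varphi$ is an isomorphism and $\Gr L$ is free.
\end{lemma}

\begin{proof}
Fix $q$ with $2\leq q\leq d$, and write $h^q$ for the length of $H^q_\fm$. The modules $\Fil^i$ and $\Phi^*\wt L$ are locally free away from $\fm$, so their $h^q$ are finite by local duality. The map $\Phi$ is flat and $B/\Phi(\fm)B$ has length $p^d$. Flat base change therefore gives
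\[
h^q(L)=h^q(\Phi^*\wt L)=p^d\,h^q(\wt L).
\]
On the other hand, \eqref{eq:tilde} gives
\[
h^q(\wt L)\geq\sum_{i\geq0}h^q(\Fil^i)-\sum_{i\geq1}h^q(\Fil^i)=h^q(L).
\]
Hence $H^q_\fm(L)=H^q_\fm(\wt L)=0$. By \eqref{eq:tilde} again, $\iota-p$ is now a surjective endomorphism of $\bigoplus_{i\geq1}H^q_\fm(\Fil^i)$. It is also nilpotent, since $\iota$ and $p$ commute and are nilpotent. So $H^q_\fm(\Fil^i)=0$ for all $i$.

The same vanishing holds for $q=0,1$ by reflexivity. Thus every $\Fil^i$ is free, by the Auslander--Buchsbaum formula. Now \eqref{eq:tilde} gives $H^1_\fm(\wt L)=0$. The cokernel of $\varphi$ embeds in $H^1_\fm(\Phi^*\wt L)=0$, so $\varphi$ is an isomorphism. By faithful flatness $\wt L$ is free, and so $\Gr L/p=\wt L/p$ is free over $B/p$. As $\Gr L$ is $p$-torsion-free, it is free over $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:modules}}\label{sec:proof}

Apply Proposition~\ref{prop:alg} to the lattices of Proposition~\ref{prop:formal} to obtain $M\subset V$. We equip $M$ with the required structures. For $x\in D_k$, Krull's intersection theorem gives $\bigcap_n(p^bM_x+I^nM_x)=p^bM_x$ for all $b\geq 0$. Consequently:
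\begin{equation}\label{eq:krull}
\text{an element of $V_x$ lies in $M_x$ if its image lies in $(M/I^nM)_x$ for every $n$.}
\end{equation}
The same holds for any coherent model of $V$ that is locally free along $D$.

\emph{The connection.} The $M_n$ are $\nabla$-stable, so by \eqref{eq:krull} the $\nabla_j$ preserve $M_x$ for $x\in D_k$. Hence $\nabla M\subset M\otimes\Omega^1_{X/W}(\log S)$ at the generic point of $X_k$. This inclusion also holds on $X_K$, and so at all points of codimension one. Since $M$ is reflexive, it holds everywhere.

\emph{The filtration.} Put $\Fil^iM=M\cap\Fil^iV$. This makes $M$ a filtered de Rham sheaf. Each $\Fil^iM$ is reflexive, because $M/\Fil^iM$ is torsion-free. With $\widehat\cO$ as in \eqref{eq:completion}, flatness gives
\[
\Fil^iM_x\otimes\widehat\cO=\ker\bigl(M_x\otimes\widehat\cO\to(V/\Fil^iV)_x\otimes\widehat\cO\bigr).
\]
The target is a finite projective $\widehat\cO[1/p]$-module, so it embeds in $\varprojlim(V_n/\Fil^iV_n)_x$. The kernel is therefore $\varprojlim\Fil^iM_{n,x}$. Since the $M_n$ are good, $\Gr M$ is locally free along $D$, and $M/I^nM=M_n$ as filtered sheaves.

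\emph{The Frobenius structure.} Form $C(M)$ on $(X,\Delta)$. It is locally free on $X_K$ and along $D$, and $C(M)/I^{pn}C(M)=C(M_n)$. Proposition~\ref{prop:formal} gives compatible horizontal isomorphisms
\begin{equation}\label{eq:formalphi}
C(M)/I^{pn}C(M)\xrightarrow{\ \sim\ }M/I^{pn}M.
\end{equation}
By \eqref{eq:ESZ}, we have $H^0(G)=H^0(G/I^nG)$ for any vector bundle $G$ on $X_K$ and $n\gg0$. Applied to the maps \eqref{eq:formalphi} and their inverses, this yields an isomorphism $\varphi\colon C(M)[1/p]\to V$ that induces them. It is horizontal, because the linear map $\nabla\varphi-(\varphi\otimes1)\nabla$ vanishes modulo every power of $I$. By \eqref{eq:formalphi} and \eqref{eq:krull}, the two models $\varphi(C(M))$ and $M$ of $V$ agree along $D$.

\emph{The remaining points.} Let $\Sigma\subset X$ be the closed set where $\Gr M$ is not locally free or $\varphi(C(M))\neq M$. It lies in $X_k$ and misses the ample divisor $D_k$, so it consists of finitely many closed points. Since $M$ is reflexive, it follows that $\varphi(C(M))\subset M$. Lemma~\ref{lem:purity} now applies at each point of $\Sigma$ and shows that $\Sigma$ is empty.

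Thus $(M,\nabla,\Fil,\varphi)$ is a Fontaine--Faltings module on $(X,\Delta)$ with no pole along $D$. By Remark~\ref{rem:nopole} it is a Fontaine--Faltings module on $(X,S)$, and its restriction to $D$ is $M_D$ by construction. This proves Theorem~\ref{thm:modules}, and with it Theorems~\ref{thm:main} and~\ref{thm:proj}.\qed

\begin{thebibliography}{DLLZ23}

\bibitem[Ar19]{Ar19} D.~Arapura, \emph{Kodaira--Saito vanishing via Higgs bundles in positive characteristic}, J. Reine Angew. Math. \textbf{755} (2019).

\bibitem[BdJ14]{BdJ14} B.~Bhatt and A.~J.~de Jong, \emph{Lefschetz for local Picard groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[DI87]{DI87} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[DLLZ23]{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. \textbf{36} (2023).

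\bibitem[DY25]{DY25} H.~Diao and Z.~Yao, \emph{Monodromy and rigidity of crystalline local systems}, arXiv:2509.19813.

\bibitem[EG23]{EG23} H.~Esnault and M.~Groechenig, \emph{Cristallinity of rigid flat connections revisited}, arXiv:2309.15949.

\bibitem[EK16]{EK16} H.~Esnault and L.~Kindler, \emph{Lefschetz theorems for tamely ramified coverings}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem[Fal89]{Fal89} G.~Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[GY24]{GY24} H.~Guo and Z.~Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[Kat89]{Kat89} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Kle66]{Kle66} S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966).

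\bibitem[KP18]{KP} R.~Krishnamoorthy and A.~P\'al, \emph{Rank $2$ local systems and abelian varieties}, arXiv:1809.02106.

\bibitem[KYZ20]{KYZ} R.~Krishnamoorthy, J.~Yang and K.~Zuo, \emph{A Lefschetz theorem for crystalline representations}, arXiv:2003.08906.

\bibitem[Lit18]{Lit18} D.~Litt, \emph{Non-abelian Lefschetz hyperplane theorems}, J. Algebraic Geom. \textbf{27} (2018).

\bibitem[LSZ15]{LSZ15} G.~Lan, M.~Sheng and K.~Zuo, \emph{Nonabelian Hodge theory in positive characteristic via exponential twisting}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[LSZ19]{LSZ19} G.~Lan, M.~Sheng and K.~Zuo, \emph{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[LYZ25]{LYZ25} Z.~Liu, J.~Yang and K.~Zuo, \emph{Logarithmic crystalline representations}, arXiv:2504.14246.

\bibitem[LZ17]{LZ17} R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. \textbf{207} (2017).

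\bibitem[OV07]{OV07} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007).

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem[TT19]{TT19} F.~Tan and J.~Tong, \emph{Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case}, Algebra Number Theory \textbf{13} (2019).

\end{thebibliography}
\end{document}
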